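\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\vb}{v^{\bullet}}
\newcommand{\convdist}{\stackrel{\mathrm{d}}{\longrightarrow}}
\newcommand{\eqdist}{\stackrel{\mathrm{d}}{=}}

\begin{document}

\title{Convergence of non-bipartite maps via erasure of level edges}
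\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\ge5$ be odd. Addario-Berry and Albenque showed that uniform $p$-angulations, and more generally non-bipartite Boltzmann maps with bounded face degrees, have the Brownian map as their Gromov--Hausdorff--Prokhorov scaling limit. We give a short proof. Mark a vertex, and erase every edge whose two ends are equally far from it. What remains is a bipartite map, coded by a one-type Galton--Watson tree whose label displacements are centered by rotational symmetry. Neither four-type mobiles nor symmetrization are needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Convergence of odd-angulations}
By a \emph{map} we mean a finite connected graph drawn without crossings on the oriented sphere and considered up to deformation. Loops and multiple edges are allowed. A map is \emph{rooted} if it has a distinguished oriented edge, \emph{pointed} if it has a distinguished vertex, and a \emph{$p$-angulation} if each face has $p$ sides. Le Gall \cite{LG13} and Miermont \cite{Mie13} proved that large uniform quadrangulations converge to the Brownian map $(M,d^*,\lambda)$, and \cite{LG13} also covers $p=3$ and all even $p\geq4$. The remaining values of $p$ were settled by Addario-Berry and Albenque \cite{AA}. This paper gives a simpler proof of their theorem.

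\begin{thm}\label{thm:odd}
Fix an odd integer $p\ge5$. Let $\bM_n$ be uniform among rooted $p$-angulations with $n$ vertices, with graph distance $\dist_{\bM_n}$ and uniform probability measure $\mu_n$ on its vertices. There is $C_p>0$ such that, as $n\to\infty$ through the values for which such maps exist,
\[
\big(V(\bM_n),\,C_p\,n^{-1/4}\dist_{\bM_n},\,\mu_n\big)\convdist(M,d^*,\lambda)
\]
in the Gromov--Hausdorff--Prokhorov topology.
\end{thm}

As in \cite{AA}, we prove a more general statement. Given non-negative numbers $\bq=(q_j)_{j\ge1}$, the weight of a map $\fm$ is $W(\fm)=\prod_f q_{\deg f}$, the product being over its faces. Let $\cZ_n$ be the total weight of rooted maps with $n$ vertices. The following is in force throughout.

\begin{assumption}\label{ass}
The sequence $\bq$ has finite support, $q_p>0$ for some odd $p\ge3$, and $\cZ_n<\infty$ for every $n$.
\end{assumption}

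The last condition is implied by the hypothesis $\sum_n n\cZ_n<\infty$ of \cite{AA}. Limits are always taken along the integers $n\geq3$ with $\cZ_n>0$.

\begin{thm}\label{thm:boltz}
Let $\bM_n$ be a random rooted map with $n$ vertices and law $W(\cdot)/\cZ_n$. Then the convergence in Theorem~\ref{thm:odd} holds, with a constant $b_\bq>0$ in place of $C_p$.
\end{thm}

Theorem~\ref{thm:odd} is the case $q_j=\mathbf 1_{\{j=p\}}$.

The Brownian map is known to be the limit of many other families of maps; see for instance \cite{Abr,AA17,BJM,Mar,Stu}. The usual method, due to Le Gall \cite[Section~8]{LG13}, starts from a labeled tree which codes the map and converges to the Brownian snake. For bipartite maps such a tree is provided by the bijection of Bouttier, Di~Francesco and Guitter \cite{BDG}. Its label displacements are \emph{locally centered}, meaning that each has mean zero given the unlabeled tree, and its convergence was proved by Marckert and Miermont \cite{MM}.

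For general maps, the bijection of \cite{BDG} gives trees with four types of vertices, and local centering fails. Miermont \cite{Mie06} restored it by shuffling the children of every vertex, but shuffling destroys the planar order that Le Gall's method needs. Most of \cite{AA} is devoted to a symmetrization theorem, which transfers convergence from the shuffled trees back to the original ones. More recently, local centering was weakened for one-type trees in \cite{ADGM}. We use neither result, and we do not reprove the symmetrization theorem. Instead we code the map by a different tree, for which the difficulty does not arise.

\subsection{Erasure of level edges}
In a pointed map $(\fm,\vb)$, the \emph{height} of a vertex is its distance to $\vb$. Call an edge \emph{level} if its two ends have the same height, and let the \emph{skeleton} be what remains when all level edges are erased. Every geodesic to $\vb$ survives, so the skeleton is a connected map with the same vertices and the same heights as $\fm$. It is bipartite, by parity of heights.

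Erasure may increase distances between other pairs of vertices. This does no harm, because Le Gall's method asks the tree only for the exact distances to $\vb$ and for \emph{upper} bounds on the other distances. We may therefore use the tree which codes the skeleton.

The skeleton is not a Boltzmann map: the weight of one of its faces is a sum over the ways to put level edges back, and depends on the heights around the face. But this weight is unchanged when the face is rotated. The label increments around a face are therefore identically distributed. They sum to zero, so each has mean zero, and the tree is locally centered.

Apart from textbook facts, we rely on three published results: the bipartite bijection of \cite{BDG} (Proposition~\ref{prop:bdg}), the one-type, locally centered case of the invariance principle of \cite{Mie08} (Theorem~\ref{thm:snake}), and Le Gall's identity \eqref{eq:reroot} for the Brownian map. The proof in \cite{AA} uses the same identity, together with the four-type versions of the first two results. In particular, both proofs rest on the uniqueness of the Brownian map.

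Section~\ref{sec:skeleton} describes the weights of skeletons. Section~\ref{sec:trees} turns them into a Galton--Watson tree, following the treatment of bipartite maps in \cite{MM}, where the increments around a face are uniform. Section~\ref{sec:maps} is Le Gall's argument, written out in full.

\section{Skeletons, mobiles and rotational symmetry}\label{sec:skeleton}

\subsection{Dissections of faces}
Consider a polygon whose corners carry integer heights. A \emph{dissection} of it is a finite, possibly empty, family of non-crossing arcs drawn inside it, each joining two corners of equal height. Loops and parallel arcs are allowed, and dissections are considered up to deformation. The weight $W(\delta)$ of a dissection $\delta$ is the product of $q_{\deg r}$ over the regions $r$ into which it cuts the polygon. We write $|\delta|$ for its number of arcs.

Call an oriented edge of a pointed map \emph{descending} if the height decreases along it. Let $\fb$ be a pointed bipartite map rooted at a descending edge, and view each of its faces as a polygon. If we draw a dissection in each face, the height still changes by at most one along every edge. Distances to $\vb$ are thus unchanged, and the new map has skeleton $\fb$. Every map with skeleton $\fb$ arises in this way, and it does so exactly once because a rooted map has no non-trivial automorphism. Its weight is the product of the weights of the dissections.

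For $k\ge1$ let
\[
A_k=\{y\in\Z^k:\ y_i\ge-1\text{ for all }i,\ \ y_1+\dots+y_k=0\}.
\]
For $y\in A_k$, let $\Pi(y)$ be the polygon with $2k$ sides whose clockwise sequence of height steps is
\[
\mathsf D\,\mathsf U^{y_1+1}\,\mathsf D\,\mathsf U^{y_2+1}\cdots\mathsf D\,\mathsf U^{y_k+1},
\]
where $\mathsf U$ is a step $+1$ and $\mathsf D$ is a step $-1$. Let $w(y)$ be the total weight of the dissections of $\Pi(y)$. A cyclic shift of $y$ only rotates the polygon, so
\begin{equation}\label{eq:cyclic}
w(y_1,y_2,\dots,y_k)=w(y_2,\dots,y_k,y_1).
\end{equation}

\subsection{The Bouttier--Di Francesco--Guitter bijection for bipartite maps}
Color the vertices of a rooted plane tree white at even generations and black at odd generations, and give each white vertex $v$ an integer label $\ell(v)$, the root having label $0$. For a black vertex $f$ of degree $k$, let $f_0=f_k$ be its parent and $f_1,\dots,f_{k-1}$ its children, and put $y(f)=(\ell(f_i)-\ell(f_{i-1}))_{1\le i\le k}$. The labeled tree is a \emph{mobile} if $y(f)\in A_{\deg f}$ for every black $f$. Its \emph{contour} is the closed clockwise walk around it, started at the root.

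\begin{prop}[{\cite[Section~2]{BDG}; see also \cite[Section~2]{MM}}]\label{prop:bdg}
For $n\ge3$, pointed bipartite maps $\fb$ with $n$ vertices, rooted at a descending edge, are in bijection with mobiles having $n-1$ white vertices, in such a way that the following hold.
\begin{enumerate}
\item[(i)] The black vertices are the faces of $\fb$, and the face $f$ is the polygon $\Pi(y(f))$.
\item[(ii)] The white vertices are the vertices $v\neq\vb$ of $\fb$, and $\dist_\fb(v,\vb)=\ell(v)-\min\ell+1$.
\item[(iii)] If a segment of the cyclic contour runs from a white vertex $v$ to a white vertex $v'$, and all labels on it are at least $c$, then $\dist_\fb(v,v')\le\ell(v)+\ell(v')-2c+2$.
\end{enumerate}
\end{prop}

Property (iii) is the standard bound of \cite[Lemma~3.1]{LG07}. It holds because $\fb$ joins each white corner to the next corner with a smaller label, or to $\vb$ if there is none. The two paths obtained by following these edges from the ends of the segment meet, at the latest, at the next corner with label $c-1$ or at $\vb$.

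If $\fb$ is the skeleton of $\fm$, then $\dist_\fm\le\dist_\fb$, with equality for distances to $\vb$. Hence
\begin{equation}\label{eq:transfer}
\text{(ii) and (iii) also hold with $\dist_\fm$ in place of $\dist_\fb$.}
\end{equation}

A \emph{decorated mobile} is a mobile together with a dissection $\delta_f$ of $\Pi(y(f))$ for each black vertex $f$. We have obtained a bijection between pointed maps $\fm$ with $n$ vertices, rooted at a descending edge, and decorated mobiles with $n-1$ white vertices. Under this bijection $W(\fm)=\prod_fW(\delta_f)$. Let $\Q_n$ be the probability measure proportional to $W$ on either set.

\subsection{The critical point}
Define
\[
G(x,u)=\sum_{k\ge1}\ \sum_{y\in A_k}\ \sum_{\delta\text{ dissection of }\Pi(y)}W(\delta)\,x^ku^{|\delta|},
\qquad G(x)=G(x,1)=\sum_{k\ge1}g_kx^k,
\]
so that $g_k=\sum_{y\in A_k}w(y)$. The next lemma plays the part of the criticality result that \cite{AA} takes from the appendix of \cite{CLM}. The polynomials in its proof already appear in the enumeration of mobiles in \cite{BDG,Mie06}.

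\begin{lem}\label{lem:crit}
There are $x>0$ and $u>1$ such that $G'(x)=1$ and $G(ux,u)<\infty$.
\end{lem}

\begin{proof}
Let $S(x,u)$ be the generating function of dissected polygons with one level side, the base, and any number of sides $\mathsf U$ and $\mathsf D$ (possibly none). As in $G$, the variable $x$ marks steps $\mathsf D$ and $u$ marks arcs. Put $S(x)=S(x,1)$, and introduce the following polynomials with non-negative coefficients:
\[
\phi(x,s)=\sum_jq_j\,[z^0]\Big(z+s+\frac xz\Big)^{j-1},\qquad
\psi(x,s)=x\sum_jq_j\,[z^1]\Big(z+s+\frac xz\Big)^{j-1}.
\]
Look at the region adjacent to the base or, in the case of $G$, to the first side $\mathsf D$. Each of its other sides is a step $\mathsf U$, a step $\mathsf D$, or an arc, and behind an arc lies a dissected polygon counted by $S$. Therefore
\[
S(x,u)=\phi\big(x,uS(x,u)\big),\qquad G(x,u)=\psi\big(x,uS(x,u)\big).
\]
Restricting the depth to which arcs are nested shows that $S(x,u)$ is the increasing limit of the iterates of $s\mapsto\phi(x,us)$ started at $0$. So $\phi(x,us)\le s$ implies $S(x,u)\le s$.

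Call $x\ge0$ \emph{good} if $\phi(x,s)<s$ for some $s>0$. In that case $\phi(ux,us)\le s$ for some $u>1$, and then $G(ux,u)\le\psi(ux,us)<\infty$. It remains to find a good $x>0$ with $G'(x)=1$.

The pointed two-vertex maps, rooted at a descending edge, whose skeleton consists of $i$ parallel edges have total weight $g_1^i$. Since $\cZ_2<\infty$, this forces $g_1<1$. On the other hand,
\[
g_1=\sum_{j\geq2}(j-1)q_jS(0)^{j-2}=\partial_s\phi(0,S(0)).
\]
As $q_p>0$, it follows that $S(0)<\infty$, and that $\phi(0,s)<s$ for $s$ slightly larger than $S(0)$. So $0$ is good. By continuity and monotonicity of $\phi$, the good points form an interval $[0,\rho)$. The series $S(x)$ and $G(x)$ converge on this interval, and $G'(0)=g_1<1$.

Since $p$ is odd, we have coefficientwise
\[
\phi(x,s)\ge q_p\big(s^{p-1}+x^{(p-1)/2}\big),\qquad \psi(x,s)\ge q_p\,x\,s^{p-2}.
\]
By the first inequality, the set $\{(x,s)\in\R_+^2:\phi(x,s)\le s\}$ is bounded. Thus $\rho<\infty$ and, by monotone convergence, $0<S(\rho)<\infty$. Because $\rho$ is not good, the function $s\mapsto\phi(\rho,s)-s$ is non-negative on $(0,\infty)$. It vanishes at $S(\rho)$, so $\partial_s\phi(\rho,S(\rho))=1$. Now let $x\uparrow\rho$ in
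\[
S'(x)\,\big(1-\partial_s\phi(x,S(x))\big)=\partial_x\phi(x,S(x)).
\]
The right side has a positive limit, so $S'(x)\to\infty$. Hence $G'(x)\ge q_p\,x\,S(x)^{p-3}S'(x)\to\infty$, and $G'$ takes the value $1$ somewhere in $(0,\rho)$.
\end{proof}

\section{Convergence of the labeled trees}\label{sec:trees}

\subsection{The invariance principle for locally centered displacements}
Let $\be$ be a normalized Brownian excursion. Given $\be$, let $(Z_t)_{0\le t\le1}$ be the continuous centered Gaussian process with covariance $\min_{[s,t]}\be$ at times $s\le t$.

Let $\mu$ be an offspring distribution, and for $r\ge1$ let $\nu_r$ be a law on $\R^r$. A \emph{$(\mu,\nu)$-tree} is a Galton--Watson tree with offspring distribution $\mu$, labeled as follows. The root has label $0$. Given the tree, the vectors of label displacements from a vertex to its children are independent, with law $\nu_r$ at a vertex with $r$ children. We write $|v|$ for the generation of a vertex $v$.

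\begin{thm}[{Miermont \cite[Theorems~2 and~4]{Mie08}, with one type}]\label{thm:snake}
Suppose that $\mu$ has mean $1$, variance $\sigma^2>0$ and a finite exponential moment. Suppose that every $\nu_r$ has mean $0\in\R^r$, that $\int\|y\|_2^9\,\nu_r(dy)$ grows at most polynomially in $r$, and that $\beta^2:=\sum_r\mu(r)\int\|y\|_2^2\,\nu_r(dy)>0$. Condition a $(\mu,\nu)$-tree to have $m$ vertices, list them in depth-first order as $v_0,\dots,v_{m-1}$, and put $v_m=v_0$. Then, as $m\to\infty$ through the values of positive probability,
\[
\bigg(\frac{\sigma}{2}\,\frac{|v_{\lfloor mt\rfloor}|}{m^{1/2}},\ \sqrt{\frac{\sigma}{2\beta^2}}\;\frac{\ell(v_{\lfloor mt\rfloor})}{m^{1/4}}\bigg)_{0\le t\le1}\convdist(\be,Z)
\]
in the Skorokhod topology.
\end{thm}

\subsection{The white tree}
The \emph{white tree} of a mobile is the labeled plane tree on its white vertices, in which the children of a vertex are its grandchildren in the mobile. From now on $m=n-1$.

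\begin{prop}\label{prop:gw}
Under $\Q_n$, the white tree is a $(\mu,\nu)$-tree conditioned to have $m$ vertices, for a pair $(\mu,\nu)$ which does not depend on $n$ and satisfies the hypotheses of Theorem~\ref{thm:snake}. Moreover, $\nu_r$ is supported in $[-r,r]^r$.
\end{prop}

\begin{proof}
Put $h=(p-1)/2$, and glue two $p$-gons along a level side, their other sides reading $\mathsf U^h\mathsf D^h$ and $\mathsf D^h\mathsf U^h$. The result is a dissected polygon of positive weight with two consecutive steps $\mathsf D$. Hence
\begin{equation}\label{eq:nondeg}
w(y)>0\quad\text{for some $y\in A_{p-1}$ with $y_1=-1$.}
\end{equation}
Take $x$ from Lemma~\ref{lem:crit} and set $a=G(x)/x$. Since $g_{p-1}>0$, we have $0<a<G'(x)=1$.

We grow a random decorated mobile from a white root, giving each white vertex an independent \emph{family} of black children. A family has $j\ge0$ members with probability $(1-a)a^j$. Each member independently receives a degree $k$, a vector $y\in A_k$ and a dissection $\delta$ of $\Pi(y)$, with probability $W(\delta)x^k/G(x)$. It then has $k-1$ white children, labeled according to $y$. A given family has probability $(1-a)\prod_fW(\delta_f)x^{\deg f-1}$. So a given decorated mobile with $m$ white vertices has probability
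\[
(1-a)^m\,x^{m-1}\prod_fW(\delta_f),
\]
and conditioning on the event $E_m$ that there are $m$ white vertices yields $\Q_n$. Before conditioning, the white tree is a $(\mu,\nu)$-tree. Here $\mu$ is the law of $\xi=\sum_f(\deg f-1)$, the sum being over one family, and $\nu_r$ is the law of the displacements given $\xi=r$. (If $\mu(r)=0$, let $\nu_r$ be the point mass at $0$.)

We first check the hypotheses on $\mu$. We have
\[
\E\xi=\frac a{1-a}\Big(\frac{xG'(x)}{G(x)}-1\Big)=1,
\]
and $\mu(0)\ge1-a>0$, so the variance is positive. Let $N_0=\sum_f\deg f$ and $L_0=\sum_f|\delta_f|$, again summing over one family. By Lemma~\ref{lem:crit} and dominated convergence, $G(tx,t)/x\to a<1$ as $t\downarrow1$. So for some $t>1$,
\begin{equation}\label{eq:expmom}
\E\big[t^{N_0+L_0}\big]=\frac{1-a}{1-G(tx,t)/x}<\infty .
\end{equation}
In particular $\xi\le N_0$ has a finite exponential moment.

We turn to $\nu$. Condition on the number of members of a family and on their degrees, which together determine $\xi$. The vector $y$ of a member of degree $k$ then has law $w(y)/g_k$ on $A_k$. By \eqref{eq:cyclic} its coordinates have the same mean, and this mean is $0$ because their sum is $0$. The $i$-th child of this member has displacement $y_1+\dots+y_i$, which is therefore centered. This displacement lies in $[-i,k-i]$, so its absolute value is at most $k-1\le\xi$. This gives the claim on the support, and with it the moment bound. Finally, $\beta>0$ by \eqref{eq:nondeg}.
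\end{proof}

We set $b_\bq=\sqrt{\sigma/(2\beta^2)}$ for this pair $(\mu,\nu)$.

\begin{remark}
As a check, take $q_j=\mathbf 1_{\{j=3\}}$. Then $G(x)=x(1-\sqrt{1-8x})$, the critical point is $x=1/12$, and $\E z^\xi=(3-2z)^{-1/2}$, so $\sigma^2=3$. A dissected face is a triangulated polygon of constant height, with an ear $\mathsf{UD}$ or $\mathsf{DU}$ on each side. Every displacement is thus a difference of two independent fair Bernoulli variables, and $\beta^2=1/2$. We get $b_\bq=3^{1/4}$. Since there are $2n-4$ faces, this agrees with the constant $6^{1/4}$ in \cite[Theorem~1.1]{LG13}.
\end{remark}

\subsection{Changing the root, and bounding distances}
By the cycle lemma, $m\Prob(E_m)$ is the probability that $m$ independent copies of $\xi$ sum to $m-1$. The local limit theorem then gives the classical bound
\begin{equation}\label{eq:llt}
\Prob(E_m)\ge c\,m^{-3/2}\quad\text{whenever }\Prob(E_m)>0,
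\end{equation}
for some $c>0$. We use it twice. First, we show that rooting at a descending edge introduces no bias in the limit. A similar argument removes the bias due to pointing in \cite{BJM}.

\begin{lem}\label{lem:root}
Let $\vb$ be a uniform vertex of $\bM_n$. After root edges are forgotten, the total variation distance between the law of $(\bM_n,\vb)$ and $\Q_n$ tends to $0$.
\end{lem}

\begin{proof}
A pointed map with $L$ level edges and $N$ other edges has $2(N+L)$ oriented edges, of which $N$ are descending. Counting maps with one root of each kind in two ways, we see that the first law has density proportional to $1+L/N$ with respect to the second. So it suffices to show that $L/N$ converges to a constant in $L^1(\Q_n)$.

Build the unconditioned mobile from an i.i.d.\ sequence of families, assigned to the white vertices in depth-first order. On $E_m$, the pair $(N,L)$ is the sum of the first $m$ copies of $(N_0,L_0)$. By \eqref{eq:expmom}, the average of these copies has fourth central moment $O(m^{-2})$. By \eqref{eq:llt}, its fourth moment about $(\E N_0,\E L_0)$ given $E_m$ is $O(m^{-1/2})$. Thus $N/m\to\E N_0$ and $L/m\to\E L_0$ in $L^1(\Q_n)$. The skeleton is connected, so $N/m\ge1$, and the claim follows.
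\end{proof}

Second, we compare the contour with the depth-first order. List the white vertices in depth-first order as $v_0,\dots,v_{m-1}$, and put $v_m=v_0$. For $0\le i<m$, let the \emph{$i$-th stretch} be the part of the contour from the first visit to $v_i$ to the first visit to $v_{i+1}$, or to the end of the contour if $i=m-1$. Let $\Delta_n$ be the maximum of $|\ell(v)-\ell(v_i)|$ over all $i$ and all white vertices $v$ on the $i$-th stretch.

\begin{lem}\label{lem:stretch}
Under $\Q_n$, we have $n^{-1/4}\Delta_n\to0$ in probability.
\end{lem}

\begin{proof}
Let $r=\lceil\log^2n\rceil$. Call a vertex of the white tree \emph{bad} if it has more than $r$ children, or if, starting from it, one can move to the last child $r$ times in a row. Before conditioning, the probability that $v_i$ exists and is bad is at most $\Prob(\xi>r)+\Prob(\xi\ge1)^r$, which is exponentially small in $r$. By a union bound over $i<m$ and \eqref{eq:llt}, with $\Q_n$-probability tending to $1$ there is no bad vertex.

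The white vertices on the $i$-th stretch lie on the path from $v_i$ to $v_{i+1}$ in the white tree. This path moves from a last child to its parent some number of times, and then makes at most two further steps. If no vertex is bad, it has at most $r+1$ edges, and along each of them the label changes by at most $r$. Then $\Delta_n\le r(r+1)$.
\end{proof}

We record two consequences of Proposition~\ref{prop:bdg}(iii) and \eqref{eq:transfer}. For $0\le i\le j\le m$,
\begin{equation}\label{eq:bound1}
\dist_\fm(v_i,v_j)\le\ell(v_i)+\ell(v_j)-2\max\Big(\min_{k\in[i,j]}\ell(v_k),\min_{k\in[0,i]\cup[j,m]}\ell(v_k)\Big)+2\Delta_n+2 .
\end{equation}
Next, the white descendants of $v_i$, including $v_i$ itself, form an interval $v_i,\dots,v_j$, and the $j$-th stretch passes through $v_i$. So
\begin{equation}\label{eq:bound2}
\dist_\fm(v_i,v_j)\le3\Delta_n+2\qquad\text{if $v_j$ is the last descendant of $v_i$.}
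\end{equation}

\section{Convergence of non-bipartite Boltzmann maps}\label{sec:maps}

\subsection{The Brownian map}
For $0\le s\le t\le1$, write $s\sim t$ if $\be_s=\be_t=\min_{[s,t]}\be$, and set
\[
D^\circ(s,t)=D^\circ(t,s)=Z_s+Z_t-2\max\Big(\min_{[s,t]}Z,\ \min_{[0,s]\cup[t,1]}Z\Big).
\]
This function is continuous and vanishes on the diagonal. Let $D^*$ be the largest pseudo-metric on $[0,1]$ such that $D^*\le D^\circ$ and $D^*(s,t)=0$ whenever $s\sim t$. The Brownian map is the quotient $M=[0,1]/\{D^*=0\}$, with the metric $d^*$ induced by $D^*$ and the image $\lambda$ of Lebesgue measure under the projection $\pi:[0,1]\to M$. Le Gall \cite[Corollary~7.3]{LG13} proved that, if $U_1,U_2$ are independent, uniform on $[0,1]$ and independent of $(\be,Z)$, then
\begin{equation}\label{eq:reroot}
D^*(U_1,U_2)\eqdist Z_{U_1}-\min Z .
\end{equation}

We use one standard fact about the Gromov--Hausdorff--Prokhorov distance \cite[Section~6]{Mie09}. Suppose that a correspondence between two compact metric probability spaces has distortion at most $\varepsilon$, and has full mass under some coupling of the two measures. Then the two spaces are at distance at most $\varepsilon$.

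\subsection{Proof of Theorem~\ref{thm:boltz}}
The argument is that of \cite[Section~3]{LG07} and \cite[Section~8]{LG13}, arranged so as to avoid subsequences.

By Lemma~\ref{lem:root}, it is enough to prove the convergence for a map $\fm_n$ with law $\Q_n$. For $s,t\in[0,1]$, write
\[
v(t)=v_{\lfloor mt\rfloor},\qquad D_n(s,t)=b_\bq\,n^{-1/4}\,\dist_{\fm_n}\big(v(s),v(t)\big).
\]
Theorem~\ref{thm:snake} applies to the white tree by Proposition~\ref{prop:gw}. By Skorokhod's representation theorem, we may assume that its conclusion and that of Lemma~\ref{lem:stretch} hold almost surely. The convergence to $(\be,Z)$ is then uniform, since the limit is continuous. By \eqref{eq:bound1},
\begin{equation}\label{eq:upper}
D_n\le D^\circ+\varepsilon_n\ \text{ on }[0,1]^2,\qquad\text{where $\varepsilon_n\to0$ almost surely.}
\end{equation}
Let $U_1,U_2,\dots$ be independent uniform variables on $[0,1]$, independent of everything else.

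\smallskip
\emph{Step 1: almost surely, $\overline D:=\limsup_nD_n\le D^*$ on $[0,1]^2$.}
The function $\overline D$ is a pseudo-metric, and $\overline D\le D^\circ$ by \eqref{eq:upper}. So we need only show that $\overline D(s,t)=0$ when $s<t$ and $s\sim t$. The local minima of $\be$ are distinct, so $\be$ takes the value $\be_s$ at most once in $(s,t)$. By the triangle inequality we may therefore assume that $\be>\be_s$ on $(s,t)$.

Fix $s<s'<t'<t$. Let $v_i$ be the most recent common ancestor of $v(s')$ and $v(t')$ in the white tree, and let $v_j$ be its last descendant. We have $|v_i|\ge\min_{r\in[s',t']}|v(r)|-1$, and for large $n$ this exceeds both $|v(s)|$ and $|v(t)|$. The interval $v_i,\dots,v_j$ then contains $v(s')$ and $v(t')$, but neither $v(s)$ nor $v(t)$. Hence $v_i=v(s_n)$ and $v_j=v(t_n)$ for some $s_n\in[s,s']$ and $t_n\in[t',t]$. By \eqref{eq:bound2}, $D_n(s_n,t_n)\to0$, so \eqref{eq:upper} gives
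\[
\overline D(s,t)\le\sup_{r\in[s,s']}D^\circ(s,r)+\sup_{r\in[t',t]}D^\circ(r,t).
\]
The right side tends to $0$ as $s'\downarrow s$ and $t'\uparrow t$.

\smallskip
\emph{Step 2: $D_n(U_1,U_2)\to D^*(U_1,U_2)$ in probability.}
The vertices $v(U_1)$ and $v(U_2)$ are independent and uniform in $V(\fm_n)\setminus\{\vb\}$. By Lemma~\ref{lem:root}, the laws of
\[
\dist_{\fm_n}\big(v(U_1),v(U_2)\big)\qquad\text{and}\qquad\dist_{\fm_n}\big(v(U_1),\vb\big)
\]
are both within $o(1)$, in total variation, of the law of the distance between two independent uniform vertices of $\bM_n$. By \eqref{eq:transfer}, the second variable equals $\ell(v(U_1))-\min\ell+1$. So $D_n(U_1,U_2)$ converges in distribution to $Z_{U_1}-\min Z$, which has the law of $D^*(U_1,U_2)$ by \eqref{eq:reroot}.

Put $X_n=\arctan D_n(U_1,U_2)-\arctan D^*(U_1,U_2)$. We have just shown that $\E X_n\to0$. By Step~1 and dominated convergence, $\E X_n^+\to0$. Hence $\E|X_n|=2\E X_n^+-\E X_n\to0$.

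\smallskip
\emph{Step 3: conclusion.}
The triangle inequality, \eqref{eq:upper} and $D^*\le D^\circ$ give, for every $k$,
\[
\|D_n-D^*\|_\infty\le\max_{i,j\le k}\big|D_n(U_i,U_j)-D^*(U_i,U_j)\big|+4\sup_{s}\min_{i\le k}D^\circ(s,U_i)+2\varepsilon_n .
\]
The middle term does not depend on $n$ and tends to $0$ almost surely as $k\to\infty$. For fixed $k$, the other two terms tend to $0$ in probability, by Step~2 and \eqref{eq:upper}. Thus $\|D_n-D^*\|_\infty\to0$ in probability.

The set $\{(v(t),\pi(t)):t\in[0,1]\}$ is a correspondence between $V(\fm_n)\setminus\{\vb\}$, with the metric $b_\bq n^{-1/4}\dist_{\fm_n}$, and $(M,d^*)$. Its distortion is $\|D_n-D^*\|_\infty$. It has full mass under the law of $(v(U_1),\pi(U_1))$, which couples the uniform measure with $\lambda$. The Gromov--Hausdorff--Prokhorov distance between the two spaces therefore tends to $0$ in probability. Restoring the vertex $\vb$ changes this distance by at most $b_\bq n^{-1/4}+1/n$. This proves Theorem~\ref{thm:boltz}, and with it Theorem~\ref{thm:odd}.\qed

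\begin{thebibliography}{99}

\bibitem{Abr} C. Abraham, \emph{Rescaled bipartite planar maps converge to the Brownian map}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{52} (2016), 575--595.

\bibitem{AA17} L. Addario-Berry and M. Albenque, \emph{The scaling limit of random simple triangulations and random simple quadrangulations}, Ann. Probab. \textbf{45} (2017), 2767--2825.

\bibitem{AA} L. Addario-Berry and M. Albenque, \emph{Convergence of non-bipartite maps via symmetrization of labeled trees}, Ann. H. Lebesgue \textbf{4} (2021), 653--683.

\bibitem{ADGM} L. Addario-Berry, S. Donderwinkel, C. Goldschmidt and R. Mitchell, \emph{Discrete snakes with globally centered displacements}, arXiv:2505.21823.

\bibitem{BJM} J. Bettinelli, E. Jacob and G. Miermont, \emph{The scaling limit of uniform random plane maps, via the Ambj{\o}rn--Budd bijection}, Electron. J. Probab. \textbf{19} (2014), no.~74.

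\bibitem{BDG} J. Bouttier, P. Di Francesco and E. Guitter, \emph{Planar maps as labeled mobiles}, Electron. J. Combin. \textbf{11} (2004), Research Paper 69.

\bibitem{CLM} N. Curien, J.-F. Le Gall and G. Miermont, \emph{The Brownian cactus I. Scaling limits of discrete cactuses}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{49} (2013), 340--373.

\bibitem{LG07} J.-F. Le Gall, \emph{The topological structure of scaling limits of large planar maps}, Invent. Math. \textbf{169} (2007), 621--670.

\bibitem{LG13} J.-F. Le Gall, \emph{Uniqueness and universality of the Brownian map}, Ann. Probab. \textbf{41} (2013), 2880--2960.

\bibitem{MM} J.-F. Marckert and G. Miermont, \emph{Invariance principles for random bipartite planar maps}, Ann. Probab. \textbf{35} (2007), 1642--1705.

\bibitem{Mar} C. Marzouk, \emph{Scaling limits of random bipartite planar maps with a prescribed degree sequence}, Random Structures Algorithms \textbf{53} (2018), 448--503.

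\bibitem{Mie06} G. Miermont, \emph{An invariance principle for random planar maps}, Fourth Colloquium on Mathematics and Computer Science, Discrete Math. Theor. Comput. Sci. Proc. AG (2006).

\bibitem{Mie08} G. Miermont, \emph{Invariance principles for spatial multitype Galton--Watson trees}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{44} (2008), 1128--1161.

\bibitem{Mie09} G. Miermont, \emph{Tessellations of random maps of arbitrary genus}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009), 725--781.

\bibitem{Mie13} G. Miermont, \emph{The Brownian map is the scaling limit of uniform random plane quadrangulations}, Acta Math. \textbf{210} (2013), 319--401.

\bibitem{Stu} B. Stufler, \emph{Non-bijective scaling limits and phase transitions of planar maps}, arXiv:2608.21063.

\end{thebibliography}

\end{document}
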